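\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\title{Prescribing all the dicritical divisors of a rational map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thm0}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
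\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $p$ be a smooth point of a complex variety of dimension~$n$. Artal and Veys proved that, on a given sequence of blow-ups over~$p$, one can prescribe which exceptional components are dicritical for a rational function~$h$, and with which degrees. Unlike the two-dimensional theorem of Abhyankar and Artal, this says nothing about further blow-ups.

We show that $h$ can be taken as the first coordinate of a rational map to $(\PP^1)^{n-1}$ which has no other dicritical divisor over~$p$ on any model, so that its general fiber is, at~$p$, a union of curvettes. Every finite set of divisors over~$p$ is the dicritical set of such a map, with arbitrary degrees on the rational divisors and any sufficiently large degrees on the others. We also determine exactly which restrictions to the exceptional components can be realized without creating new dicritical divisors.
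\end{abstract}

\maketitle

\section*{Introduction}

Let $p$ be a smooth point of a complex algebraic variety $X_0$ of dimension $n\geq2$, and let $\pi:X_m\to X_0$ be a composition of admissible blow-ups over~$p$, with exceptional components $E_1,\dots,E_m$. A component is \emph{dicritical} for a rational function $h$ if $h$ is not constant on it. For $n=2$, Abhyankar and Heinzer~\cite{AH1} showed that any finite set of divisors over $p$ is the set of all dicritical divisors of some function. Abhyankar and Artal~\cite{AA1,AA2} also prescribed the degrees: given $\emptyset\neq J\subset\{1,\dots,m\}$ and integers $d_j\geq1$, $j\in J$, there is a function $h$ such that
\begin{enumerate}[label=(\Roman*)]
\item\label{I} $E_j$ is dicritical of degree $d_j$ for $j\in J$, and non-dicritical for $j\notin J$;
\item\label{II} $h\circ\pi$ is a morphism near $\pi^{-1}(p)$.
\end{enumerate}
Property~\ref{II} means that no further blow-up produces a dicritical divisor. It is the reason why the general fiber of $h$ is a union of curvettes of the chosen components.

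Artal and Veys~\cite[Theorem~1]{AV} obtained~\ref{I} in every dimension, by means of hypercurvettes. Their degree is measured on the lines in the fibers of the projective bundle~$E_j$, and it depends on the order of the blow-ups. They point out that~\ref{II} is impossible for $n>2$. In fact a function with one dicritical divisor then has infinitely many (Remark~\ref{rem:one}).

\smallskip
In this paper we recover the missing property. Put $P:=(\PP^1)^{n-1}$ and consider rational maps $H=(h_1,\dots,h_{n-1}):X_0\dashrightarrow P$. A prime divisor over $p$, on any model, is \emph{dicritical for $H$} if the restriction of $H$ to it is dominant. The degree of that restriction is its \emph{total degree}; it depends on no choice. There are only finitely many dicritical divisors, and for $n=2$ these are the classical notions. In the language of ideals they belong to the higher dimensional theory started in~\cite{AH2}, see~\cite[\S4]{HS} and Remark~\ref{rem:rees}.

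Our first result has the hypotheses of the theorem of Artal and Veys, and its first assertion contains their conclusion.

\begin{thm0}\label{thm:main}
Let $n\geq3$, let $\emptyset\neq J\subset\{1,\dots,m\}$, and let $d_j\geq1$, $j\in J$, be integers. There is $\delta_0$ such that, for all integers $\delta_j\geq\delta_0$, $j\in J$, some rational map $H=(h_1,\dots,h_{n-1})$ has the following properties.
\begin{enumerate}[label=\rm(\arabic*)]
\item For $j\in J$, the component $E_j$ is dicritical of degree $d_j$ for $h_1$. For $j\notin J$, all the functions $h_1,\dots,h_{n-1}$ are constant on $E_j$.
\item Among all divisors over $p$, the dicritical ones for $H$ are exactly the $E_j$, $j\in J$, and $E_j$ has total degree $\delta_j$.
\item The germ at $p$ of a general fiber of $H$ consists of $\delta_j$ one-dimensional curvettes of $E_j$ for each $j\in J$, and has no other branch.
\end{enumerate}
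\end{thm0}

If the total degrees are left free, one can even prescribe the restrictions of $h_1,\dots,h_{n-2}$ to all the $E_i$ (Proposition~\ref{prop:allbutone}). The second result involves no model. A divisor is called \emph{rational} if it is a rational variety. For $n=2$ all divisors over $p$ are rational, and the statement is the theorem of Abhyankar and Artal, property~\ref{II} included.

\begin{thm0}\label{thm:degrees}
Let $n\geq2$ and let $\DD$ be a non-empty finite set of divisors over~$p$. There is $\delta_0$ with the following property. Let $\delta_\nu$, $\nu\in\DD$, be positive integers, with $\delta_\nu\geq\delta_0$ whenever $\nu$ is not rational. Then $\DD$ is the set of all dicritical divisors of a rational map $X_0\dashrightarrow P$ for which each $\nu\in\DD$ has total degree~$\delta_\nu$.
\end{thm0}

A divisor of total degree~$1$ is rational. Hence \emph{all} choices of total degrees occur if and only if all divisors in $\DD$ are rational.

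One would like to prescribe the whole restriction of $H$ to each $E_i$. This is not always possible, and we find the exact obstruction. Let $Z$ be a variety of dimension $n-2$. Two rational maps $Z\dashrightarrow P$ are \emph{linked} if they can be joined by a finite chain of homotopies $Z\times\PP^1\dashrightarrow P$, none of which is dominant (Definition~\ref{def:link}).

\begin{thm0}\label{thm:class}
Let $n\geq2$ and let $\varphi_i:E_i\dashrightarrow P$, $1\leq i\leq m$, be arbitrary rational maps. The following are equivalent.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{ca} There is a rational map $H:X_0\dashrightarrow P$ with $H|_{E_i}=\varphi_i$ for all $i$, all of whose dicritical divisors are among $E_1,\dots,E_m$.
\item\label{cb} For all $i\neq j$ and every irreducible component $Z$ of $E_i\cap E_j$, the maps $\varphi_i|_Z$ and $\varphi_j|_Z$ are linked.
\end{enumerate}
\end{thm0}

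For $n=2$, linked means equal. For $n=3$, two maps are linked if and only if they are equal, or each of them has as image a point or a rational curve. For $n\geq3$, condition~\ref{cb} always holds when all the $Z$ are ruled, for instance when all the centers of $\pi$ are points.

The bound $\delta_0$ cannot be independent of the divisors (Proposition~\ref{prop:luroth}), and Theorem~\ref{thm:degrees} can fail at singular points, in every dimension (Example~\ref{ex:sing}). We do not give a numerical list of the small total degrees that occur on non-rational divisors, except for a single divisor in dimension~$3$.

\smallskip
The proofs do not use hypercurvettes. We project along one coordinate. The divisors with a given image are then the exceptional curves over a two-dimensional regular local ring, where the theory of Zariski and Lipman~\cite{Lip} applies. The maps constructed over finitely many such rings are glued by approximation. This creates unwanted dicritical divisors, and the key step moves all of them away from $p$ by a birational shear which does not disturb the prescribed ones. The study of valuations of $K'(y)$ through their restrictions to $K'$ goes back to MacLane~\cite{ML}, and linking is a variant of Manin's $R$-equivalence~\cite{Man}. A related problem for valued function fields in one variable is treated in~\cite{GMP}.

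In \S\ref{sec:settings} we fix the notation and reduce to affine space. Dicritical divisors and linking are studied in \S\ref{sec:maps}, and the two-dimensional tools in \S\ref{sec:trees}. In \S\ref{sec:main} we state a realization result, Theorem~\ref{thm:real}, deduce the three theorems from it, and give the examples. Theorem~\ref{thm:real} is proved in \S\ref{sec:proof}.

\section{Settings}\label{sec:settings}

Varieties are irreducible and defined over $\CC$, and $K:=\CC(X_0)$. As in~\cite{AV}, the map $\pi$ is the composition of a sequence of blow-ups
\begin{equation}\label{eq:sequence}
X_0\longleftarrow X_1\longleftarrow\cdots\longleftarrow X_m.
\end{equation}
The first center is $p$. Each later center is a smooth variety of codimension at least~$2$ which lies in the exceptional divisor and has normal crossings with it. Thus $E:=\pi^{-1}(p)=\bigcup E_i$ has simple normal crossings. In $X_j$ the divisor $E_j$ is a projective bundle over its center; let $\ell_j$ be a general line in a general fiber. The \emph{degree} of $E_j$ for a function $h$ is the intersection number of $\ell_j$ with a general fiber of $h|_{E_j}$. A one-dimensional \emph{curvette} of $E_j$ is an analytic branch at $p$ whose strict transform in $X_m$ is smooth and meets $E_j$ transversally at a smooth point of~$E$.

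\begin{notation}
All fields contain $\CC$, all valuations are trivial on $\CC$, and $\trdeg$ is taken over $\CC$. Valuations with the same ring are identified, and discrete valuations have rank one. We write $\OO_w$ and $\kappa(w)$ for the ring and the residue field of a valuation~$w$.

If $Y$ is a variety with function field $F$, the rational maps $Y\dashrightarrow P$ are the points $a\in P(F)$. For a valuation $w$ of $F$, the \emph{restriction} $a|_w\in P(\kappa(w))$ is obtained by taking the residue of each coordinate, a pole giving the value~$\infty$. We put $o:=(0,\dots,0)\in P(\CC)$.

A \emph{divisor over $p$} is a discrete valuation $\nu$ of $K$ which dominates $\OO_{X_0,p}$ and satisfies $\trdeg\kappa(\nu)=n-1$. These are the valuations of the prime divisors that are contracted to $p$ on normal models over $X_0$.
\end{notation}

Recall that the residue field of a non-trivial valuation has smaller transcendence degree than the field. In an extension of valued fields, the transcendence degree of the residue extension is at most that of the extension. We also use three classical results.

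\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} \emph{Approximation}~\cite{AW}. Let $w_1,\dots,w_s$ be distinct discrete valuations of a field $F$, let $b_1,\dots,b_s\in F$, and let $N\in\mathbb{Z}$. There is $b\in F$ with $w_l(b-b_l)\geq N$ for all~$l$.

\item\label{F2} \emph{Ruled residue fields}~\cite[Proposition~3]{Abh}, see also~\cite[\S1]{HS}. Let $Y$ be a smooth variety and $w$ a discrete valuation of $\CC(Y)$ with $\trdeg\kappa(w)=\dim Y-1$, whose center on $Y$ has codimension at least~$2$. Then $\kappa(w)=F_0(u)$, with $u$ transcendental over a subfield~$F_0$.

\item\label{F3} \emph{Global generation}~\cite[Theorem~12.1]{Lip}. Let $S\to\Spec R$ be a finite sequence of blow-ups of closed points over a two-dimensional regular local ring, so that $H^1(S,\OO_S)=0$. A line bundle on $S$ with non-negative degree on every exceptional curve is generated by its global sections.
\end{enumerate}

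\begin{remark}
By~\ref{F1}, the restrictions of one function to $E_1,\dots,E_m$ can be chosen at will. This already gives~\ref{I}, and we claim no novelty for it. The difficulty lies in the infinitely many other divisors over~$p$.
\end{remark}

\begin{lemma}\label{lem:reduction}
It is enough to prove Theorem{\rm~\ref{thm:degrees}}, and the implication \ref{cb}$\Rightarrow$\ref{ca} of Theorem{\rm~\ref{thm:class}}, for $(X_0,p)=(\Aff^n,0)$.
\end{lemma}

\begin{proof}
After shrinking $X_0$, a regular system of parameters defines an \'etale map $e:X_0\to\Aff^n$ with $e^{-1}(0)=\{p\}$. Blow-ups commute with flat base change, and all centers lie over $p$. By induction, \eqref{eq:sequence} is therefore the pull-back of a sequence over $\Aff^n$ with the same exceptional divisor.

Let $\nu$ be a divisor over $p$, let $0\neq f\in\OO_{X_0,p}$, and let $f_N$ be its Taylor polynomial of degree $N$ in the parameters. Then $\nu(f-f_N)>N$. So for large $N$ we have $\nu(f_N)=\nu(f)$, and $f/f_N$ has residue~$1$. Hence $\nu$ is determined by its restriction $\nu'$ to $\CC(\Aff^n)$, and $\kappa(\nu')=\kappa(\nu)$. Since $(H\circ e)|_\nu=H|_{\nu'}$, a solution $H$ on $\Aff^n$ gives the solution $H\circ e$ on $X_0$.
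\end{proof}

\section{Rational maps}\label{sec:maps}

\begin{dfn}
Let $H\in P(K)$. A divisor $\nu$ over $p$ is \emph{dicritical} for $H$ if the coordinates of $H|_\nu$ are finite and algebraically independent over $\CC$. Its \emph{total degree} is then $[\kappa(\nu):\CC(H|_\nu)]$.
\end{dfn}

Equivalently, $H$ is dominant and $\nu$ is trivial on $\CC(H)$. In that case $\nu$ is a place of the function field in one variable $K/\CC(H)$, and it is a zero of any given non-zero element of the maximal ideal of $\OO_{X_0,p}$. So the dicritical divisors are finite in number. The next lemma is the substitute for~\ref{II}.

\begin{lemma}\label{lem:fiber}
Let $H$ be dominant, with all its dicritical divisors among the $E_i$. Then the closure in $X_m$ of a general fiber of $H$ meets $E$ transversally, and only at smooth points of $E$ where $H\circ\pi$ is defined. The number of these points on $E_j$ is the total degree of $E_j$ if $E_j$ is dicritical, and zero otherwise.
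\end{lemma}

\begin{proof}
Let $Y$ be the normalization of the graph of $H\circ\pi$, and $Y_p$ its fiber over $p$. Let $U$ be the set of smooth points of $E$ at which $H\circ\pi$ is defined and its restriction to $E$ is \'etale. We view $U$ as an open subset of $Y_p$. A component of $Y_p$ which dominates $P$ has dimension $n-1$, so it is a dicritical divisor. It is then the strict transform of some $E_j$, and it meets $U$. Therefore $Y_p\setminus U$ does not dominate $P$, and a general fiber of $Y\to P$ meets $Y_p$ only in $U$. All the assertions follow.
\end{proof}

\begin{remark}\label{rem:one}
Fewer than $n-1$ functions cannot play this role. If $E_j$ dominates $(\PP^1)^r$ with $r<n-1$, so does a general very ample hypersurface of $E_j$, and so does the divisor obtained by blowing it up.

The analogue of Lemma~\ref{lem:fiber} for one function cannot be achieved in general either. Let $n=3$ and let $E_2$ come from the blow-up of a smooth conic $Z\subset E_1$. If $h$ has degree $1$ on $E_1$, it is not constant on $Z$. If it is also constant on $E_2$, then $h\circ\pi$ is undefined along $E_1\cap E_2$, and the closure of a general fiber contains this curve.
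\end{remark}

\begin{remark}\label{rem:rees}
Write $h_a=f_a/f_0$ with $f_a\in\OO_{X_0,p}$. The dicritical divisors of $H$ are the Rees valuations of $I=(f_0,\dots,f_{n-1})$ that are centered at $p$, see~\cite[\S4]{HS}. So Theorem~\ref{thm:degrees} prescribes these Rees valuations. One cannot require in addition that $I$ be primary to the maximal ideal. Indeed, if such an ideal has only one Rees valuation $\nu$, then the volume of $\nu$ is the rational number $e(I)/\nu(I)^n$, and K\"uronya~\cite{Kur} found a divisor over $0\in\Aff^4$ with irrational volume.
\end{remark}

\begin{dfn}\label{def:link}
Let $F$ be a finitely generated field with $\trdeg F\leq n-2$. A \emph{link} from $a\in P(F)$ to $b\in P(F)$ is a non-dominant morphism of $\CC$-schemes $\gamma:\PP^1_F\to P$ with $\gamma(0)=a$ and $\gamma(\infty)=b$. Two points are \emph{linked} if they are joined by a finite chain of links. A point is \emph{null} if it is linked to~$o$.
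\end{dfn}

This is an equivalence relation, and it is preserved by field extensions. Any two distinct $F$-points of $\PP^1_F$ may replace $0$ and $\infty$.

\begin{lemma}\label{lem:null}
Let $n\geq3$, let $F$ be as above, and let $a\in P(F)$. Then $a$ is null in each of the following cases:
\begin{enumerate}[label=\rm(\arabic*)]
\item\label{n1} the last coordinate of $a$ is $0$;
\item\label{n2} $a$ is defined over a subfield $F_0$ with $\trdeg F_0\leq n-3$;
\item\label{n3} $a$ is defined over a subfield $F_0(u)$, with $u$ transcendental over $F_0$;
\item\label{n4} the rational function field $F(u)$ is purely transcendental over $\CC$.
\end{enumerate}
If the closure $D\subset P$ of the image of $a$ is a hypersurface which is not uniruled, then $a$ is linked only to itself.
\end{lemma}

\begin{proof}
Join $a$ to $o$ by a morphism $\PP^1_F\to P$ whose coordinates are $0$ where those of $a$ vanish, and M\"obius transformations elsewhere. In case~\ref{n1} its last coordinate is $0$. In case~\ref{n2} it can be defined over $F_0$, so its image has dimension at most $n-2$. In both cases it is a link.

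In case~\ref{n3}, the point $a$ extends to a non-dominant morphism $\PP^1_{F_0}\to P$. Its base change to $F$ has the value $a$ at the $F$-point $u$, and a value in $P(F_0)$ at $0$. Since $\trdeg F_0\leq n-3$, case~\ref{n2} applies to the latter value.

In case~\ref{n4}, write $F=\CC(Z)$. Some dense open set $U\subset Z\times\Aff^1$ is isomorphic to an open subset of an affine space, and we may assume that $a$ induces a morphism $\alpha:U\to D$. For general $c\in\CC$, the generic point of $Z\times\{c\}$ is a point $s\in U(F)$ with $\alpha(s)=a$. Join $s$ to a point $b\in U(\CC)$ by a line over $F$. Its composition with $\alpha$ extends to a morphism $\PP^1_F\to D\subsetneq P$. This links $a$ to $\alpha(b)\in P(\CC)$, which is null by~\ref{n2}.

For the last assertion, let $\gamma$ be a link starting at $a$. The closure of its image is irreducible, contains $D$, and is not $P$; so it is $D$. As $D$ is not uniruled, $\gamma$ factors through $\Spec F$.
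\end{proof}

For $n=3$ this gives the description of linking stated in the introduction. The last lemma of this section provides the total degrees.

\begin{lemma}\label{lem:degree}
Let $n\geq3$, let $L$ be a finitely generated field with $\trdeg L=n-1$, and let $W$ be a finite set of discrete valuations of $L$.
\begin{enumerate}[label=\rm(\arabic*)]
\item\label{d1} Let $w_0\notin W$ be a discrete valuation, and let $\theta_1,\dots,\theta_{n-2}\in\OO_{w_0}$ have algebraically independent residues which generate $\kappa(w_0)$. Let $b_w\in\PP^1(\kappa(w))$, $w\in W$. For every large $\delta$ there is $\theta\in L$ with $\theta|_w=b_w$ for all $w\in W$ and $[L:\CC(\theta_1,\dots,\theta_{n-2},\theta)]=\delta$.
\item\label{d2} Let $a_w\in P(\kappa(w))$, $w\in W$. For every large $\delta$ there is a dominant $\varphi\in P(L)$ of degree $\delta$ with $\varphi|_w=a_w$ for all $w\in W$.
\end{enumerate}
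\end{lemma}

\begin{proof}
For~\ref{d1}, put $k:=\CC(\theta_1,\dots,\theta_{n-2})$. Then $L/k$ is a function field in one variable, and $w_0$ is a place of degree~$1$. By Riemann--Roch, for every large $N$ there is $\eta_N\in L$ with polar divisor $Nw_0$ which vanishes at those $w\in W$ that are trivial on $k$. By~\ref{F1}, some element of $k^*$ has positive value at all the other $w\in W$. Multiplying $\eta_N$ by a power of it, we get $w(\eta_N)>0$ for all $w\in W$.

Choose $\theta_0\in L$ with $\theta_0|_w=b_w$ for all $w\in W$, again by~\ref{F1}. Then $\theta:=\theta_0+\eta_N$ has the same restrictions. For large $N$ its polar divisor has degree $N+c$, where $c$ is the degree of the polar divisor of $\theta_0$ away from $w_0$. So $[L:k(\theta)]=N+c$.

For~\ref{d2}, let $w_0\notin W$ be the order of vanishing at a smooth closed point of a model of $L$. Then $\kappa(w_0)=\CC(t_1,\dots,t_{n-2})$. By~\ref{F1}, choose $\theta_1,\dots,\theta_{n-2}$ which restrict to $t_1,\dots,t_{n-2}$ at $w_0$, and to the first $n-2$ coordinates of $a_w$ at each $w\in W$. Now apply~\ref{d1}.
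\end{proof}

\section{Construction of trees}\label{sec:trees}

In this section $(X_0,p)=(\Aff^n,0)$, with coordinates $x_1,\dots,x_{n-1},y$. We put $K':=\CC(x_1,\dots,x_{n-1})$, so that $K=K'(y)$.

The \emph{trace} of a divisor $\nu$ over $0$ is the ring $V:=\OO_\nu\cap K'$. It is a discrete valuation ring whose maximal ideal $\mm_V$ contains $x_1,\dots,x_{n-1}$. Its residue field $\kappa_V\subset\kappa(\nu)$ has transcendence degree $n-2$, by the two inequalities recalled in \S\ref{sec:settings}. Consider
\[
R_V:=V[y]_{(\mm_V,y)}.
\]
This is a two-dimensional regular local ring with fraction field $K$ and residue field $\kappa_V$. It dominates $\OO_{\Aff^n,0}$, and it is dominated by every divisor over $0$ with trace $V$.

\begin{dfn}
A \emph{tree over $V$} is the reduced exceptional curve $T\subset S$ of a non-empty finite sequence $S\to\Spec R_V$ of blow-ups of closed points. Its \emph{root} is the component created first.
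\end{dfn}

The curve $T$ has simple normal crossings and its dual graph is a tree. Each component $C$ is a projective line over a finite extension $k_C$ of $\kappa_V$, with $k_C=\kappa_V$ for the root. So $C$ defines a divisor over $0$ with trace $V$, still denoted by $C$, and $P(\kappa(C))$ is the set of morphisms $C\to P$. Any other divisor over $0$ with trace $V$ is centered at a closed point $q\in T$, and $\trdeg\kappa(q)=n-2$.

A component $C$ other than the root has a \emph{parent}, its neighbor in the direction of the root. Let $q_C$ be the node where they meet. Then
\begin{equation}\label{eq:parent}
\kappa(q_C)=k_C.
\end{equation}
This follows by induction, because the blow-up of a point $q$ creates a projective line over $\kappa(q)$, all of whose nodes have residue field $\kappa(q)$.

\begin{lemma}\label{lem:lift}
Let $T\subset S$ be a tree. Every morphism $T\to P$ extends to a morphism $S\to P$.
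\end{lemma}

\begin{proof}
It is enough to extend a morphism $T\to\PP^1$. It is given by a line bundle $\LL_0$ on $T$ and two sections without common zero.

There are line bundles on $S$ with arbitrary degrees on the components $C\cong\PP^1_{k_C}$, the degrees being taken over $k_C$. This follows by induction: pull-backs under a blow-up keep their degrees and have degree $0$ on the new curve $C$, while $\OO(-C)$ has degree $1$ on it. Choose $\LL$ on $S$ with the same degrees as $\LL_0$. The bundle $\LL|_T\otimes\LL_0^{-1}$ is trivial on each component. By~\eqref{eq:parent}, the trivializations can be rescaled one after another, starting from the root, so that they agree at the nodes. Hence $\LL|_T\cong\LL_0$.

The curve $T$ is reduced and connected and contains the root, so $H^0(T,\OO_T)=\kappa_V$. Thus $H^0(S,\OO_S)\to H^0(T,\OO_T)$ is onto, and $H^1(S,\OO_S)=0$ gives $H^1(S,\OO_S(-T))=0$. By~\ref{F3}, the sheaf $\LL(-T)$ is a quotient of a finite sum of copies of $\OO_S(-T)$. The fibers of $S\to\Spec R_V$ have dimension at most~$1$, so $H^2$ vanishes on coherent sheaves. It follows that $H^1(S,\LL(-T))=0$.

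The two sections therefore extend to sections of $\LL$. Their common zero locus is closed and misses the closed fiber $T$. It is empty, since $S$ is proper over a local ring.
\end{proof}

\section{Maps with prescribed dicritical conditions}\label{sec:main}

All our existence statements come from the following result, whose proof is given in \S\ref{sec:proof}.

\begin{thm}\label{thm:real}
Let $(X_0,p)=(\Aff^n,0)$. Consider a non-empty finite family of trees over pairwise distinct traces, and a morphism $\varphi_C:C\to P$ for each of their components. Assume that at each node $q\in C\cap C'$ the points $\varphi_C(q),\varphi_{C'}(q)\in P(\kappa(q))$ are linked. Then there is $H\in P(K)$ such that $H|_C=\varphi_C$ for all $C$, and every dicritical divisor of $H$ is one of the components~$C$.
\end{thm}

\begin{proof}[Proof of Theorem{\rm~\ref{thm:class}}]
Assume~\ref{ca}, and let $Z$ be a component of $E_i\cap E_j$. The local ring of $X_m$ at the generic point of $Z$ is regular of dimension~$2$, so $H$ becomes a morphism after finitely many blow-ups of closed points over it. In the total transform of $E_i\cup E_j$, consider the chain of curves between $E_i$ and $E_j$. Each of them arises from the blow-up of a node of the previous chain. It is thus a projective line over $\CC(Z)$ which meets its two neighbors in rational points. These curves are divisors over $p$ different from $E_1,\dots,E_m$, so $H$ is not dominant on them. They form a chain of links from $\varphi_i|_Z$ to $\varphi_j|_Z$; if there is no such curve, the two points are equal.

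Assume~\ref{cb}. By Lemma~\ref{lem:reduction} we take $X_0=\Aff^n$. Let $V$ run through the distinct traces of $E_1,\dots,E_m$. The map $\pi$ is the blow-up of an ideal, and the extension of this ideal to $R_V$ becomes invertible after blow-ups of closed points. So there is a tree $T\subset S$ over $V$ with a morphism $g:S\to X_m$ inducing the identity on $K$, and $g(T)\subset E$. Each $E_i$ with trace $V$ is a component of $T$, because the local ring of its center on $S$ dominates $\OO_{X_m,E_i}$.

For a point $\xi\in E$, write $\dim\xi$ for the dimension of its closure. The map $\varphi_i$ is defined at every $\xi\in E_i$ with $\dim\xi\geq n-2$, as $E_i$ is smooth. Let $C$ be a component of $T$ and $\xi_C$ the image of its generic point.
\begin{itemize}
\item If $\dim\xi_C\geq n-2$, choose $i$ with $\xi_C\in E_i$, and let $\varphi_C$ be the morphism extending $\varphi_i\circ g|_C$.
\item If $\dim\xi_C\leq n-3$, put $\varphi_C:=o$.
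\end{itemize}
If $\dim\xi_C=n-1$, then $C$ is the divisor $E_i$ and $\varphi_C=\varphi_i$. In all other cases $\varphi_C$ is not dominant. Hence Theorem~\ref{thm:real} gives~\ref{ca}, once its hypothesis is checked. Let $q\in C\cap C'$ be a node and $\xi:=g(q)$. We have $\dim\xi\leq\trdeg\kappa(q)=n-2$.

Suppose that $\dim\xi=n-2$. Then $\xi_C$ and $\xi_{C'}$ have dimension at least $n-2$. If $i$ and $j$ are the indices chosen for $C$ and $C'$, then $\varphi_C(q)=\varphi_i(\xi)$ and $\varphi_{C'}(q)=\varphi_j(\xi)$. For $i=j$ these points are equal. For $i\neq j$, the point $\xi$ is the generic point of a component of $E_i\cap E_j$, and they are linked by~\ref{cb}.

Suppose that $\dim\xi\leq n-3$, so $n\geq3$. We show that $\varphi_C(q)$ is null; the same argument applies to $C'$. Let $w$ be the valuation of $\kappa(C)$ at $q$, so that $\varphi_C(q)=\varphi_C|_w$.
\begin{itemize}
\item If $\dim\xi_C\leq n-3$, then $\varphi_C(q)=o$.
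\item If $\dim\xi_C=n-2$, then $\varphi_C$ is defined over $\kappa(\xi_C)$. The restriction of $w$ to this field has center $\xi\neq\xi_C$, so it is non-trivial. Its residue field has transcendence degree at most $n-3$, and Lemma~\ref{lem:null}\ref{n2} applies.
\item If $\dim\xi_C=n-1$, then $w$ is a valuation of $\CC(E_i)$ with residue field $\kappa(q)$, whose center $\xi$ has codimension at least $2$ in $E_i$. By~\ref{F2}, Lemma~\ref{lem:null}\ref{n3} applies.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem{\rm~\ref{thm:main}}]
For $i\notin J$ put $\varphi_i:=o$. Let $j\in J$, and let $W_j$ be the set of valuations of $\CC(E_j)$ given by the components of the $E_i\cap E_j$, $i\neq j$. Trivialize the projective bundle $E_j\subset X_j$ over a Zariski open set. At a general point of $E_j$ choose local parameters $u-1,z_1,\dots,z_{n-2}$, consisting of affine linear coordinates of the fiber followed by parameters of the base. Put
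\[
\theta_1:=\frac{u^{d_j}-1}{z_1},\qquad \theta_a:=\frac{z_a}{z_1}\quad(2\leq a\leq n-2).
\]
A general fiber $u^{d_j}-1=cz_1$ of $\theta_1$ cuts a hypersurface of degree $d_j$ on a general fiber of the bundle. So its intersection number with $\ell_j$ is $d_j$.

Let $w_0$ be the order of vanishing at the chosen point. Then $w_0\notin W_j$, and the residues of $\theta_1,\dots,\theta_{n-2}$ are independent generators of $\kappa(w_0)$. By Lemma~\ref{lem:degree}\ref{d1}, for every large $\delta_j$ there is a function $\theta$ vanishing at all $w\in W_j$ such that $\varphi_j:=(\theta_1,\dots,\theta_{n-2},\theta)$ has degree $\delta_j$.

The restrictions of $\varphi_1,\dots,\varphi_m$ to the double intersections are null by Lemma~\ref{lem:null}\ref{n1}. Theorem~\ref{thm:class} now gives a map $H$ satisfying (1) and (2), and Lemma~\ref{lem:fiber} gives~(3).
\end{proof}

\begin{prop}\label{prop:allbutone}
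Let $n\geq3$, let $\psi_i:E_i\dashrightarrow(\PP^1)^{n-2}$, $1\leq i\leq m$, be arbitrary rational maps, and let $J$ be any set of indices $j$ for which $\psi_j$ is dominant. There is a rational map $H$ whose dicritical divisors are exactly the $E_j$, $j\in J$, and such that $(h_1,\dots,h_{n-2})|_{E_i}=\psi_i$ for all~$i$.
\end{prop}

\begin{proof}
For $i\notin J$ put $\varphi_i:=(\psi_i,0)$. Let $j\in J$. Every element of $\CC(E_j)$ is a quotient of two functions vanishing at all $w\in W_j$. So some such function $\theta$ is transcendental over $\CC(\psi_j)$. Put $\varphi_j:=(\psi_j,\theta)$, and apply Lemma~\ref{lem:null}\ref{n1} and Theorem~\ref{thm:class}.
\end{proof}

\begin{proof}[Proof of Theorem{\rm~\ref{thm:degrees}}]
We take $X_0=\Aff^n$. For each trace $V$ of an element of $\DD$, fix one tree over $V$ whose components include all elements of $\DD$ with that trace. It exists because a divisor dominating $R_V$ is reached by finitely many blow-ups of its successive centers~\cite[Proposition~3]{Abh}. We define the maps $\varphi_C$ starting from the root, and then apply Theorem~\ref{thm:real}.

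If $n=2$, each $C$ is a complex projective line. We choose $\varphi_C$ of degree $\delta_C$ if $C\in\DD$ and constant otherwise, with the same value at $q_C$ as the map on the parent.

Let $n\geq3$. For each rational $C\in\DD$ and each $\delta\geq1$, fix a dominant map $\varphi_{C,\delta}\in P(\kappa(C))$ of degree $\delta$; for instance, raise one of $n-1$ generators of $\kappa(C)$ to the power $\delta$. By Lemma~\ref{lem:degree}\ref{d2} we can make these choices so that, for all large $\delta$, the map $\varphi_{C,\delta}$ sends every node of $C$ to $o$. Then, as $\delta$ varies, the $\varphi_{C,\delta}$ take only finitely many values at the nodes.

Let $a_C\in P(k_C)$ be the value at $q_C$ of the map on the parent, see~\eqref{eq:parent}. For the root put $a_C:=o$ and ignore the conditions at $q_C$. There are three cases.
\begin{itemize}
\item If $C\notin\DD$, let $\varphi_C$ be the composition of $C\to\Spec k_C$ with $a_C$. It is not dominant, and its value at $q_C$ is $a_C$.
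\item If $C\in\DD$ is rational, put $\varphi_C:=\varphi_{C,\delta_C}$. Since $\kappa(C)=k_C(u)$, both $a_C$ and $\varphi_C(q_C)$ are null by Lemma~\ref{lem:null}\ref{n4}.
\item If $C\in\DD$ is not rational, choose $\varphi_C$ of degree $\delta_C$, with the value $a_C$ at $q_C$ and the value $o$ at the other nodes. By Lemma~\ref{lem:degree}\ref{d2} this is possible when $\delta_C$ exceeds a bound depending on $C$ and $a_C$.
\end{itemize}
By induction from the root, each $a_C$ belongs to a finite set which does not depend on the $\delta_\nu$. So only finitely many bounds occur in the third case, and we take $\delta_0$ larger than all of them.
\end{proof}

We end this section by showing that the restrictions in the three theorems are needed.

\begin{example}
Let $n\geq3$. Blow up $p$, and then a smooth hypersurface $Z\subset E_1\cong\PP^{n-1}$ of degree at least $n$; it is not uniruled. Let $\varphi_1$ be given by affine coordinates on $E_1$. By Lemma~\ref{lem:null} and Theorem~\ref{thm:class}, a map $\varphi_2$ can be realized together with $\varphi_1$, without new dicritical divisors, if and only if $\varphi_2|_Z=\varphi_1|_Z$. In particular $\varphi_2$ cannot be constant. So Proposition~\ref{prop:allbutone} fails for $n-1$ functions.
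\end{example}

\begin{prop}\label{prop:luroth}
Let $n=3$ and let $\nu$ be a divisor over $p$. It is birational to $Z\times\PP^1$ for a smooth projective curve $Z$. There is a rational map with $\nu$ as its only dicritical divisor, of total degree $\delta$, if and only if there is a morphism $Z\to\PP^1$ of degree~$\delta$.
\end{prop}

\begin{proof}
As in Lemma~\ref{lem:reduction}, take $X_0=\Aff^3$. Let $\nu$ be the component $C$ of a tree. Then $\kappa(\nu)=k_C(u)$, and $Z$ is the curve with function field $k_C$.

Let $\theta\in k_C$ have degree $\delta$. Choose $u$ vanishing at $q_C$ if $C$ is not the root, and put $\varphi_C:=(\theta,u)$. Treat the other components as in the first case of the previous proof. Then $a_C=o$, and $\varphi_C(q_C)$ is null by Lemma~\ref{lem:null}\ref{n1}. So Theorem~\ref{thm:real} applies.

Conversely, the general fibers of a map $Z\times\PP^1\dashrightarrow P$ of degree $\delta$ project to effective divisors of degree $\delta$ on $Z$. They are linearly equivalent, since $P$ is rational. A general fiber avoids any given curve $\{z\}\times\PP^1$, so two of these divisors are disjoint. They define the required morphism.
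\end{proof}

For the blow-up of a smooth curve of degree $e\geq3$ in $E_1\cong\PP^2$, the least total degree is thus the gonality $e-1$. So $\delta_0$ has to depend on the divisors.

\begin{example}\label{ex:sing}
At a singular point, a divisor need not be the only dicritical divisor of any map. The argument is Abel's theorem, used in the spirit of~\cite{Mum}. Let $n\geq2$, let $F,G$ be general forms of degrees $n+1,n+2$ in $n+1$ variables, and let
\[
X_0:=\{tF+G=0\}\subset\PP^{n+1},\qquad p:=[1:0:\dots:0].
\]
The blow-up $X$ of $p$ is also the blow-up of $\PP^n$ along $F=G=0$. The fiber $D$ over $p$ is the strict transform of $F=0$, and it is anticanonical. So there is an $n$-form $\omega$ on $X$ with divisor $-D$.

We claim that, for very general $q\in D$, no curve in $X$ meets $D$ exactly in $\{q\}$. Assume the contrary. The curves of $X$ form countably many families, so the points $q$ coming from one family are dense in $D$. After base change, normalization and shrinking, we obtain an \'etale map $\beta:B\to D$, a smooth projective family of curves $\mathcal{Y}\to B$, and a morphism $f:\mathcal{Y}\to X$ with $f^*D=\sum m_l\Sigma_l\neq0$. Here $m_l>0$, and the $\Sigma_l$ are disjoint sections on which $f$ equals $\beta$. The form $f^*\omega$ has poles only along the $\Sigma_l$. They are simple, with residues $m_l\,\beta^*\Res_D\omega$. Dividing by $\beta^*\Res_D\omega$, we get on each fiber a $1$-form whose residues have the positive sum $\sum m_l$. This is absurd.

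Let $q$ be very general and let $\nu$ be the divisor obtained by blowing it up. Suppose that $\nu$ is the only dicritical divisor of $H$. On the normalized graph of $H$ over $X$, the only component over $p$ which dominates $P$ is then $\nu$, and it is contracted to $q$. So a general fiber of $H$ meets $D$ exactly in $\{q\}$, contradicting the claim.
\end{example}

\section{Proof of Theorem~\ref{thm:real}}\label{sec:proof}

Let $\Sigma$ be the finite set of traces in the statement. The components of the given trees are called \emph{given components}. The first two steps deal with all the divisors whose trace is in $\Sigma$, and the third with the remaining ones.

\begin{step}\label{step1}
For each $V\in\Sigma$ there is $H_V\in P(K)$ such that $H_V|_C=\varphi_C$ for the given components over $V$, and no other divisor over $0$ with trace $V$ is dicritical for $H_V$.
\end{step}

\begin{proof}[Proof of Step{\rm~\ref{step1}}]
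Let $q\in C\cap C'$ be a node of the tree over $V$, and let $\gamma_1,\dots,\gamma_s$ be a chain of links from $\varphi_C(q)$ to $\varphi_{C'}(q)$. Blow up $q$, and then $s-1$ more nodes over $q$. This inserts between $C$ and $C'$ a chain of $s$ projective lines over $\kappa(q)$, each with two rational nodes. Take these nodes as $0$ and $\infty$, and map the $l$-th line to $P$ by $\gamma_l$.

After doing so at every node we have a tree $T\subset S$, with morphisms on its components which agree at the nodes. Since the crossings are normal, they glue to a morphism $T\to P$. By Lemma~\ref{lem:lift} it extends to $H_V:S\to P$.

Let $\nu$ be a divisor over $0$ with trace $V$ which is not a given component. If $\nu$ is one of the new lines, then $H_V|_\nu$ is a link, so it is not dominant. Otherwise $\nu$ is centered at a closed point $q\in T$. Then $H_V|_\nu$ is defined over $\kappa(q)$, which has transcendence degree $n-2$, and again it is not dominant.
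\end{proof}

Write the $a$-th coordinate of $H_V$ as $[f_{V,a}:g_{V,a}]$, where $f_{V,a}$ and $g_{V,a}$ have no common factor in the factorial ring $V[y]$. The ideal they generate in $R_V$ lies in no prime of height one. So, if $\nn_V$ denotes the maximal ideal of $R_V$, there is $N\geq1$ such that
\begin{equation}\label{eq:N}
\nn_V^{N-1}\subset(f_{V,a},g_{V,a})R_V\qquad\text{for all }V\in\Sigma\text{ and all }a.
\end{equation}
We say that a system of polynomials $f_a,g_a\in K'[y]$, $1\leq a\leq n-1$, is \emph{close} if
\[
f_a-f_{V,a},\ g_a-g_{V,a}\in\mm_V^N\,V[y]\qquad\text{for all }V\in\Sigma\text{ and all }a.
\]

\begin{step}\label{step2}
Close systems exist. Any close system defines a map $H=([f_a:g_a])_a\in P(K)$ such that $H|_\nu=H_V|_\nu$ for every divisor $\nu$ over $0$ with trace $V\in\Sigma$.
\end{step}

\begin{proof}[Proof of Step{\rm~\ref{step2}}]
The rings in $\Sigma$ are distinct discrete valuation rings of $K'$. So existence follows from~\ref{F1}, applied to each coefficient. A divisor $\nu$ as in the statement dominates $R_V$. By~\eqref{eq:N}, both $\nu(f_a-f_{V,a})$ and $\nu(g_a-g_{V,a})$ are at least
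\[
N\nu(\nn_V)>(N-1)\nu(\nn_V)\geq\min\{\nu(f_{V,a}),\nu(g_{V,a})\}.
\]
Hence $(f_a,g_a)\neq(0,0)$, and $[f_a:g_a]$ has the same restriction to $\nu$ as $[f_{V,a}:g_{V,a}]$.
\end{proof}

\begin{step}\label{step3}
Some close system defines a map all of whose dicritical divisors have their trace in $\Sigma$.
\end{step}

\begin{proof}[Proof of Step{\rm~\ref{step3}}]
Start with any close system $f_a,g_a$, and let $H_0$ be its map. If $H_0$ is not dominant, it has no dicritical divisor and we are done. Otherwise $K$ is a function field in one variable over $k:=\CC(H_0)$. Let $\Omega$ be the set of places $\mu$ of $K/k$ such that
\[
\mu(x_1)>0\qquad\text{and}\qquad\OO_\mu\cap K'\notin\Sigma.
\]
We impose no condition on $\mu(y)$, so these places need not be centered at~$0$. The set $\Omega$ is finite, since $x_1$ has finitely many zeros. The rings $\OO_\mu\cap K'$, $\mu\in\Omega$, are discrete valuation rings outside $\Sigma$. By~\ref{F1} there is an element $\psi\in K'$ with zeros of high order at $\Sigma$ and poles of high order at these rings, so that
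\begin{equation}\label{eq:psi}
\psi\in\mm_V^N\quad(V\in\Sigma),\qquad\quad\mu(\psi)<\min\{0,\mu(y)\}\quad(\mu\in\Omega).
\end{equation}

Let $\sigma$ be the $K'$-automorphism of $K$ with $\sigma(y)=y-\psi$. For $V\in\Sigma$, it preserves $V[y]$ and induces the identity modulo $\mm_V^NV[y]$. So the system $\sigma(f_a),\sigma(g_a)$ is close. Its map is
\[
H(x,y):=H_0\bigl(x,\,y-\psi(x)\bigr).
\]

Let $\nu$ be a dicritical divisor of $H$, and suppose that its trace is not in $\Sigma$. The valuation $\nu$ is trivial on $\CC(H)=\sigma(k)$, so $\mu:=\nu\circ\sigma$ is a place of $K/k$. It agrees with $\nu$ on $K'$, and hence $\mu\in\Omega$. Since $\sigma(y+\psi)=y$, condition~\eqref{eq:psi} gives
\[
\nu(y)=\mu(y+\psi)=\mu(\psi)<0.
\]
This is impossible, because $\nu$ is centered at $0$.
\end{proof}

Let $H$ be the map of Step~\ref{step3}. By Steps~\ref{step1} and~\ref{step2}, it restricts to $\varphi_C$ on every given component. A dicritical divisor of $H$ has some trace $V\in\Sigma$ by Step~\ref{step3}. It is then dicritical for $H_V$ by Step~\ref{step2}, and so it is a given component by Step~\ref{step1}. This proves Theorem~\ref{thm:real}.

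\end{document}
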